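# Coarse Alexander duality from orthogonal families of subsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the coarse Alexander duality theorem of Banerjee and Okun. Both of its isomorphisms are instances of one duality between a family of subsets and its orthogonal family, and that duality follows from a tautological pair of inclusions. In a separate supplement we reprove the Banerjee–Okun orientation-pair criterion without their Eilenberg–Zilber machinery, and extend the duality to arbitrary coefficient groups.

## 1. Introduction

The following is the main theorem of [BO] (Theorems 1.1 and 6.2 there). The definitions are recalled in §2.

**Theorem A (Banerjee–Okun).** *Let $X$ be a coarse PD($n$) space, $A\subset X$ any subset, and $G$ a finitely generated abelian group. Then for all $k$,*
$$HX^k(X-A;G)\cong HX_{n-k}(A;G),\qquad HX_k(X-A;G)\cong HX^{n-k}(A;G).$$

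**Previous work.** Kapovich and Kleiner [KK] introduced coarse PD($n$) spaces and proved a coarse Alexander duality for complexes of bounded geometry. Hruska, Stark and Tran [HST] extended it to pairs. Theorem A is formulated in Roe's coarse (co)homology [Ro] and assumes neither bounded geometry nor a simplicial structure. The proof in [BO] is the only one I know. Later papers quote the theorem [Ba, P1] or avoid it in particular applications [P2].

That proof develops a calculus of coarse intersections and differences (Lemmas 2.1–2.3 of [BO]). It uses the calculus to describe the chains and cochains of the complement by two different support conditions (Lemma 3.2). It then introduces auxiliary complexes for "$B-A\subset X$", shows that they are independent of $X$ up to homotopy (Lemma 3.3), and verifies eight inclusions between complexes (Lemma 6.1).

**What is new.** We prove one statement,
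$$CX^*(\mathcal U)\simeq CX_{n-*}(\mathcal U^\perp),$$
for every big family $\mathcal U$ of subsets of $X$ (Proposition 1). In this generality the two sides are cut out by *the same condition*, and the duality operators visibly preserve it. The two halves of Theorem A come from exchanging $\mathcal U$ and $\mathcal U^\perp$. As a result:

- ordinary intersections of subsets of $X$ replace the coarse set calculus;
- the one-line observation (1) below replaces the two support descriptions;
- one implication replaces the eight inclusions;
- only limits of Roe's own complexes occur, so the comparison with $A$ is Roe's usual invariance argument.

The complete proof is §3. It uses no result of [BO].

Section 4, which is not needed for Theorem A, treats the other theorem in the introduction of [BO].

**Theorem B.** *A metric space is a coarse PD($n$) space if and only if it has an orientation pair. In that case Theorem A holds for every abelian group $G$.*

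The first sentence is [BO, Theorem 8.2]. We replace the Eilenberg–Zilber maps, flip homotopies and product estimates of [BO, §7] by one coning lemma. As far as I know, the second sentence is new.

**Credit.** From [BO] I keep the plan of restricting the duality operators to subcomplexes, the escaping sequence in Step 2, and the approximate projection in Step 3. Duality with a family of supports is classical in sheaf theory [Br]. The term "big family" comes from [BE]. A similar orthogonality appears in [BO, §9] for a different purpose.

## 2. Definitions

Let $X$ be a nonempty metric space. For $Y\subset X$ and $r\ge0$, let $N_rY$ be the set of points at distance at most $r$ from some point of $Y$. Coefficients are integers unless stated otherwise.

**Roe's complexes.** A *$k$-simplex* of $Y$ is an element of $Y^{k+1}$. In metric statements we identify a simplex with its set of vertices. Chains and cochains are both functions $f$ on $k$-simplices, and a *simplex of $f$* is one on which $f$ is nonzero. Put
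$$V_r(f)=\{\text{vertices of the simplices of } f \text{ of diameter at most } r\}.$$

- $C^k(Y)$ consists of all functions.
- $CX^k(Y)$ consists of the functions $f$ for which every $V_r(f)$ is bounded.
- $CX_k(Y)$ consists of the functions whose simplices have uniformly bounded diameter, with only finitely many meeting any bounded set.

The differentials $\delta$ and $\partial$ are the usual alternating sums, and all groups vanish in negative degrees. The (co)homology of $CX$ is written $HX$.

**The complement** [BO, §3]. A set $Z\subset X$ is *coarsely disjoint* from $A$ if every $Z\cap N_rA$ is bounded. With $Z$ ranging over these sets,
$$CX^*(X-A)=\{\phi\in C^*(X):\phi|_Z\in CX^*(Z)\text{ for all }Z\},\qquad CX_*(X-A)=\bigcup_Z CX_*(Z).$$
By the convention of [BO], the empty set is treated as a point. So we assume $A\neq\emptyset$.

**Coarse PD($n$) spaces** [BO, §6]. The space $X$ is a *coarse PD($n$) space* if there are chain maps
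$$p:C^*(X)\to CX_{n-*}(X),\qquad q:CX_{n-*}(X)\to C^*(X)$$
and chain homotopies $F:qp\simeq1$ and $H:pq\simeq1$ such that each $T\in\{p,q,F,H\}$ is *controlled*:
$$\text{for every } f \text{ and } r \text{ there is } R \text{ with}\quad V_r(Tf)\subset N_RV_R(f).\tag{C}$$

In [BO], control is phrased using the sup metric $d_\infty$ on simplices, padded by repeating the last vertex. The part of the support of $Tf$ within any given distance of the diagonal $\Delta$ must lie within bounded distance of the support of $f$. For $T=p,H$ this is required of the whole support, which is the same thing because $Tf$ is a coarse chain.

This is equivalent to (C). Indeed, $d_\infty(\sigma,\Delta)\le\operatorname{diam}\sigma\le2d_\infty(\sigma,\Delta)$. If $d_\infty(\sigma,\tau)\le R$, then $\sigma\subset N_R\tau$ and $\operatorname{diam}\tau\le\operatorname{diam}\sigma+2R$. Conversely, $d_\infty(\sigma,\tau)\le\operatorname{diam}(\sigma\cup\tau)$.

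## 3. Proof of Theorem A

### Step 1. Duality for families

A *big family* is a nonempty family $\mathcal U$ of subsets of $X$ closed under subsets, finite unions and the operations $N_r$. Put
$$CX^*(\mathcal U)=\{\phi\in C^*(X):\phi|_Y\in CX^*(Y)\text{ for all }Y\in\mathcal U\},\qquad CX_*(\mathcal U)=\bigcup_{Y\in\mathcal U}CX_*(Y),$$
$$\mathcal U^\perp=\{Z\subset X: Z\cap Y\text{ is bounded for all }Y\in\mathcal U\}.$$
The family $\mathcal U^\perp$ is big, because $N_rZ\cap Y\subset N_r(Z\cap N_rY)$.

**Proposition 1.** *For every big family $\mathcal U$ in a coarse PD($n$) space, $p$ and $q$ restrict to inverse chain homotopy equivalences*
$$CX^*(\mathcal U)\simeq CX_{n-*}(\mathcal U^\perp).$$

*Proof.* Call a cochain or coarse chain $f$ *small* if $V_r(f)\in\mathcal U^\perp$ for all $r$. A simplex of diameter at most $r$ with a vertex in $Y$ lies in $N_rY$, so
$$V_r(f|_Y)\ \subset\ V_r(f)\cap Y\ \subset\ V_r(f|_{N_rY}).\tag{1}$$
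Hence the small cochains are exactly $CX^*(\mathcal U)$. The small coarse chains are exactly $CX_*(\mathcal U^\perp)$, because $V_r(c)$ is the whole vertex set of $c$ for large $r$. Since $\mathcal U^\perp$ is big, (C) shows that $p,q,F,H$ preserve smallness. ∎

### Step 2. The two families

Let $\mathcal A$ be the big family of sets contained in some $N_rA$. By definition, the complexes of $X-A$ are those of $\mathcal A^\perp$.

We have $\mathcal A^{\perp\perp}=\mathcal A$. The inclusion $\supset$ is trivial. If $Y\notin\mathcal A$, choose $y_i\in Y$ with $d(y_i,A)\to\infty$. Then $\{y_i\}$ is an unbounded subset of $Y$ that belongs to $\mathcal A^\perp$, so $Y\notin\mathcal A^{\perp\perp}$.

Proposition 1, applied to $\mathcal A^\perp$ and to $\mathcal A$, now gives
$$CX^*(X-A)\simeq CX_{n-*}(\mathcal A),\qquad CX_*(X-A)\simeq CX^{n-*}(\mathcal A).\tag{2}$$

### Step 3. Replacing $\mathcal A$ by $A$

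This is the standard proof of coarse invariance. An operator $L$ on the finite integer chains of a space $Y$ has *bounded displacement* if, in each degree, for every $r$ there is $R$ such that $L\sigma$ lies in $N_R\sigma$ whenever $\operatorname{diam}\sigma\le r$.

Such an $L$ extends termwise to $CX_*(Y)$: diameters grow by at most $2R$, and $L\sigma$ meets a bounded set $B$ only if $\sigma$ meets $N_RB$. Its transpose preserves $CX^*(Y)$, because
$$V_r(\phi\circ L)\subset N_{r+R}V_{r+2R}(\phi).\tag{3}$$

Choose $\pi:X\to A$ fixing $A$, with $d(x,\pi x)\le d(x,A)+1$, and let it act on simplices vertexwise. The prism operator
$$h(x_0,\dots,x_k)=\sum_i(-1)^i(x_0,\dots,x_i,\pi x_i,\dots,\pi x_k)$$
satisfies $\partial h+h\partial=\pi-1$ [Ha, proof of Theorem 2.10]. On each $Y=N_sA$, both $\pi$ and $h$ have bounded displacement, with $R=s+1$. So they act on $CX_*(\mathcal A)$ and, by transposition, on $CX^*(\mathcal A)$.

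On both complexes $\pi$ is an idempotent chain map homotopic to the identity. Each complex is therefore homotopy equivalent to the image of $\pi$. On chains the image is $CX_*(A)$. On cochains it is $\{\psi\circ\pi:\psi\in CX^*(A)\}\cong CX^*(A)$; every $\psi$ occurs, by extension by zero. Thus (2) becomes
$$CX^*(X-A)\simeq CX_{n-*}(A),\qquad CX_*(X-A)\simeq CX^{n-*}(A).\tag{4}$$

### Step 4. Coefficients

Each complex $K$ in (4) is defined by a condition on supports that passes to subsets and finite unions. Hence $K(G\oplus G')=K(G)\oplus K(G')$. Also $K(\mathbb Z/m)=K(\mathbb Z)/mK(\mathbb Z)$, since lifting to $\mathbb Z$ and dividing by $m$ can be done without changing supports.

Chain homotopy equivalences survive finite direct sums and reduction mod $m$. So (4) holds for every finitely generated $G$, and taking homology proves Theorem A. ∎

## 4. Supplement: orientation pairs and arbitrary coefficients

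Let $C_*(X)$ be the complex of finite integer chains. An *orientation pair* [BO, §8] is represented by a cycle $z\in CX_n(X)$ and an $n$-cochain $u$ on $C_*(X)\otimes C_*(X)$, subject to a cocycle condition, a support condition and a normalization. Write $b(\sigma,\tau)=(-1)^{k(k-1)/2}u(\sigma\otimes\tau)$, where $k=\dim\sigma$. The three conditions then read:

- **(O1)** $b(\partial\sigma,\tau)=b(\sigma,\partial\tau)$ whenever $\dim\sigma+\dim\tau=n+1$.
- **(O2)** For every $r$ there is $R$ such that $b(\sigma,\tau)=0$ whenever $\sigma$ and $\tau$ have diameter at most $r$ and $d(\sigma,\tau)>R$.
- **(O3)** $b(x,z)=1$ for every $x\in X$.

Here $b(\sigma,c)=\sum_\tau b(\sigma,\tau)c_\tau$. By (O2), this is a finite sum for every coarse chain $c$.

The following lemma is the classical acyclic carrier argument. Controlled versions of it are standard in coarse topology; compare [KK, Ma].

**Lemma 2.** *Let $L:C_*(X)\to C_*(X)$ be a chain map of bounded displacement. The sum $\lambda$ of the coefficients of $Lx$ is independent of $x\in X$, and $L-\lambda=\partial D+D\partial$ for some $D$ of bounded displacement.*

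*Proof.* The first claim follows from $Ly-Lx=\partial L(x,y)$. Define $D$ by induction on degree. For $\sigma=(x_0,\dots,x_k)$ put
$$w=L\sigma-\lambda\sigma-D\partial\sigma,\qquad D\sigma=x_0*w,$$
where $x_0*{}$ prepends $x_0$ to each simplex. If $k=0$, the coefficients of $w$ sum to zero. If $k>0$, then $\partial w=(L-\lambda-\partial D)\partial\sigma=0$ by induction. In either case $\partial(x_0*w)=w$, as required. Coning adds only the vertex $x_0$, so bounded displacement also follows by induction. ∎

### An orientation pair gives duality over every $G$

Let $0\le k\le n$ and $\epsilon_k=(-1)^{k(k+1)/2}$. For $\omega=(x_0,\dots,x_n)$ write $\omega'=(x_0,\dots,x_k)$ and $\omega''=(x_k,\dots,x_n)$. As in [BO], we use cap and slant products. For $\phi\in C^k(X;G)$ and $c\in CX_{n-k}(X;G)$ set
$$p\phi=\epsilon_k\sum_\omega z_\omega\,\phi(\omega')\,\omega'',\qquad (qc)(\sigma)=b(\sigma,c),$$
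and let $p$ and $q$ vanish in other degrees.

The boundary formula for the cap product [Ha, §3.3] gives $\partial(z\frown\phi)=(-1)^{k+1}z\frown\delta\phi$, so $p$ is a chain map. It satisfies (C) because the simplices of $z$ have bounded diameter. The map $q$ is a chain map by (O1) and satisfies (C) by (O2).

The composites are $qp\phi=\phi\circ\alpha$ and $pqc=\beta c$, where
$$\alpha\sigma=\epsilon_k\sum_\omega z_\omega\, b(\sigma,\omega'')\,\omega',\qquad \beta\tau=\epsilon_k\sum_\omega z_\omega\, b(\omega',\tau)\,\omega''$$
for $\dim\sigma=k$ and $\dim\tau=n-k$, and $\alpha=\beta=0$ above degree $n$. By (O2), these are operators on $C_*(X)$ of bounded displacement. They are chain maps, because $qp$ and $pq$ are chain maps when $G=\mathbb Z$.

The coefficients of $\alpha x$ sum to $b(x,z)=1$. Lemma 2 therefore gives
$$\alpha-1=\partial D+D\partial,\qquad \beta-\lambda=\partial E+E\partial$$
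for some integer $\lambda$.

To find $\lambda$, take $G=\mathbb Z$ and let $\mathbf 1$ be the constant $0$-cochain. We have $p\mathbf 1=z$ and $qz=\mathbf 1$, so $\beta z=z$ and $(1-\lambda)z=\partial Ez$. Applying $q$, which vanishes in degree $n+1$, gives $(1-\lambda)\mathbf 1=\delta qEz=0$. Hence $\lambda=1$.

Thus $F\phi=\phi\circ D$ and $H=E$ are the required homotopies over every $G$. They satisfy (C) by (3) and bounded displacement. In particular, $X$ is a coarse PD($n$) space. Steps 1–3 apply verbatim to these $G$-valued operators, so (4) holds for every abelian group $G$.

### A coarse PD($n$) space has an orientation pair

The construction is essentially that of [BO]. It needs care because the constants in (C) depend on $f$, and $q$ is not assumed to commute with infinite sums. We use Specker's theorem [Sp]: *if $S$ is countable, every homomorphism $\mathbb Z^S\to\mathbb Z$ is a finite integer combination of coordinate projections.*

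Put $z=p\mathbf 1$. It is a cycle, and $qz=\mathbf 1$ because $\delta\mathbf 1=0$ and $C^{-1}(X)=0$. Let $W$ be the vertex set of $z$. Bounded subsets of $W$ are finite, and $X=V_0(qz)\subset N_tW$ for some $t$ by (C). Choose $\rho:X\to W$ fixing $W$ and moving points by at most $t$. Define
$$b(\sigma,\tau)=q(\rho\tau)(\rho\sigma).$$
Then (O1) holds because $q$ is a chain map.

Fix $k$ and $r$. Let $S'$ and $S$ be the sets of $k$-simplices and $(n-k)$-simplices of $W$, respectively, of diameter at most $r$. The set $S$ is countable, and every element of $\mathbb Z^S$ is a coarse chain. By Specker's theorem, for each $\sigma\in S'$ only finitely many $\tau\in S$ have $b(\sigma,\tau)\ne0$, and
$$(qc)(\sigma)=\sum_{\tau\in S}b(\sigma,\tau)c_\tau\qquad(c\in\mathbb Z^S).\tag{5}$$
Taking $k=0$, $r$ large and $c=z$ gives (O3).

It suffices to prove (O2) for $\sigma\in S'$ and $\tau\in S$. Form a bipartite graph by joining $\sigma$ to $\tau$ when $b(\sigma,\tau)\neq0$. Each $\sigma$ has finite degree, as just shown. Each $\tau$ has finite degree by (C), applied to the chain $\tau$.

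Suppose that $d(\sigma,\tau)$ is unbounded on the edges. Choose edges $(\sigma_i,\tau_i)$ inductively so that, for all $i$ and $j$,
$$d(\sigma_i,\tau_j)>\max(i,j),\qquad\text{and}\qquad b(\sigma_i,\tau_j)=0\ \text{ if } i\ne j.$$
This is possible: at stage $i$, infinitely many edges have $d(\sigma,\tau)>i$, while the conditions involving earlier edges exclude only finitely many.

Let $c=\sum_j\tau_j$. By (5), $(qc)(\sigma_i)\neq0$ for every $i$. But $\sigma_i$ has distance more than $i$ from every simplex of $c$, contradicting (C). This proves (O2) and completes the proof of Theorem B. ∎
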